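\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Integrality along the cyclotomic tower]{On the integrality of characteristic elements of plus/minus Selmer groups along the cyclotomic tower}
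\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be a Galois extension of number fields. Characteristic elements of signed Selmer groups over the cyclotomic $\Z_p$-extension $K_\infty$ are known to have representatives in maximal and in graduated orders. We show that they have representatives in the Iwasawa algebra itself once $F$ is replaced by a cyclotomic layer of degree at least $[K:F]^4$. No assumption on $\mu$-invariants is needed. We construct Selmer groups for which a layer of degree polynomial in $[K:F]$ is necessary. For $p$-extensions, we lift Kida's formula to an identity of characteristic polynomials.
\end{abstract}

\maketitle

\section{Introduction}
At a prime $p$ of good supersingular reduction, the Selmer group of an elliptic curve over a cyclotomic $\Z_p$-extension is too large to have a characteristic ideal. For $a_p=0$, Kobayashi \cite{Kob} remedied this over $\Q$ by imposing plus/minus conditions at $p$. His construction was carried over to other base fields by Iovita--Pollack \cite{IP}, B.D.~Kim \cite{Kim07,Kim13} and Kitajima--Otsuki \cite{KO}.

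When a finite Galois group acts as well, the characteristic ideal gives way to a characteristic element, which is merely a class in a $K_1$-group. Lim \cite{Lim} proved a Kida formula and an integrality theorem in this situation when the supersingular places are unramified. Forr\'as--M\"uller \cite[Theorems 6.3 and 7.1]{FM} treated weakly ramified places, and represented the characteristic element by an element of any graduated order containing the Iwasawa algebra. The underlying algebra is due to Nichifor--Palvannan \cite{NP} and Forr\'as \cite{For24,For25}. A graduated order is the product of its Wedderburn components, so it records none of the congruences between different Artin twists. One would like a representative in the Iwasawa algebra itself; compare the question in \cite[\S1.1]{NP} and \cite[Conjecture 4.8]{CFKSV}. We show that such a representative exists from an explicit layer of the cyclotomic tower on, and that it need not exist much earlier.

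We first set up the notation. Let $p$ be an odd prime, let $F/F'/\Q$ be number fields with $p$ totally split in $F'$, and let $K/F$ be a finite Galois extension. Cyclotomic $\Z_p$-extensions carry the index $\infty$, and $F_n$ is the layer of degree $p^n$ over $F$. Put $G=\Gal(K_\infty/F_\infty)$, $\G_n=\Gal(K_\infty/F_n)$ and $\G=\G_0$. We write $\Lambda(\G_n)=\Z_p[[\G_n]]$, and $\cQ(\G_n)$ for its total ring of quotients. Let $E/F'$ be an elliptic curve such that
\begin{itemize}
\item[(S1)] the reduction of $E$ is good at every place above $p$;
\item[(S2)] $a_u=0$ at every supersingular place $u$ above $p$.
\end{itemize}
Given a vector of signs $\vec s$ and a finite set $\Sigma'$ of places of $F$ prime to $p$, let $X=X^{\vec s}_{\Sigma'}(E/K_\infty)$ be the dual of the non-primitive signed Selmer group (see \S\ref{sec:def}). Its characteristic elements are defined under the following condition:
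\begin{itemize}
\item[(R)] $X$ is torsion and has a free resolution of length one over $\Lambda(\G)$.
\end{itemize}
The hypotheses on $\Sigma'$, on ramification and on anomalous places in the earlier integrality theorems serve to obtain (R); see \cite[Theorem 4.8]{Lim}, \cite[Proposition 5.3]{FM} and Remark~\ref{rem:base}. We need nothing beyond (R). Call a class in $K_1(\cQ(\G_n))$ \emph{integral} if it lies in the image of $\Lambda(\G_n)\cap\cQ(\G_n)^\times$. Our main result is as follows.

\begin{thm*}[Integrality of characteristic elements, Theorem \ref{thm:int}]
Assume \textup{(R)}.
\begin{itemize}
\item[(a)] If $p^n\ge[K:F]^4$, then every characteristic element of $X$ over $\Lambda(\G_n)$ is integral.
\item[(b)] If $K\cap F_\infty=F$, then $p^n\ge[K:F]^3$ suffices in \textup{(a)}. For such $n$, the $p^n$-th power of every characteristic element of $X$ over $\Lambda(\G)$ is integral as well.
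\end{itemize}
\end{thm*}

The bound does not depend on $E$, on $\Sigma'$ or on the Iwasawa invariants of $X$, and the $\mu$-invariant is allowed to be positive. One might hope that $n=0$, or at least an absolute constant, would do. This is false.

\begin{thm*}[Failure in low layers, Theorem \ref{thm:low}]
Let $E=X_0(11)$, let $p\ge7$ be one of its supersingular primes, and fix a sign. For every $n\ge0$ there is a Galois $p$-extension $K/F$ with $[K:F]\le p^{1024n+32}$ and with the following property. If $\Sigma'$ is the set of places ramified in $K/F$, then $X$ satisfies \textup{(R)} and has $\mu$-invariant zero, but it has no integral characteristic element over any of $\Lambda(\G_0),\dots,\Lambda(\G_n)$.
\end{thm*}

Thus the first theorem is optimal up to the value of the exponent. The best exponent lies between $1/1024$ and $4$, and we do not determine it. For $n=0$ our example has $F=\Q$ and $p$ totally split in $K$. In particular, the graduated order in \cite[Theorem 7.1]{FM} cannot be replaced by $\Lambda(\G)$.

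Our last result connects the two theorems of \cite{FM}. Let $G$ be a $p$-group. For non-primitive Selmer groups, Kida's formula \cite[Proposition 6.2]{FM} has no local terms. Stated for the coinvariants of $X$, it reads
\begin{equation}\label{eq:kida}
\lambda(X_H)=[G:H]\,\lambda(X_G),\qquad \mu(X_H)=[G:H]\,\mu(X_G)\qquad\text{for all }H\le G.
\end{equation}
See also \cite{Lim,Kat}. If $p^n\ge[K:F]^4$, then $\Lambda(\G_n)=\Z_p[G][[T_n]]$ for a central variable $T_n$. A monic polynomial over $\Z_p[G]$ is called distinguished if its lower coefficients lie in the radical.

\begin{thm*}[Kida's formula, Theorem \ref{thm:kida}]
Let $G$ be a $p$-group, let $X$ be torsion, and let $p^n\ge[K:F]^4$. Then \eqref{eq:kida} holds if and only if there are an integer $\mu\ge0$ and a distinguished polynomial $f\in\Z_p[G][T_n]$ such that, for every $H\le G$, the $\Z_p[[T_n]]$-modules $X_H$ and $(\Lambda(\G_n)/\Lambda(\G_n)p^\mu f)_H$ have the same characteristic ideal.
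\end{thm*}

The positive results rest on the fact, familiar from Coleman's norm operator \cite{Col}, that norms in the cyclotomic tower improve congruences. Brauer theory gives congruences modulo a uniformiser between the twists of a characteristic element. After boundedly many norms they are strong enough for us to glue explicit matrices into an element of the group ring. In the presence of Schur indices, we keep the bound uniform by factoring a Dieudonn\'e determinant into elements of commutative subrings. These arguments are algebraic, and they apply equally to the Iwasawa modules of \cite{NP}.

For the negative result we use primes of Kolyvagin type as in \cite{MR}. Their reciprocity law gives a matrix of relations with zero diagonal, as in Kurihara's work \cite{Kur14}. The field $K$ comes from the method of Scholz and Reichardt \cite[Chapter 2]{Ser92}. The obstruction is a finite-precision instance of a phenomenon studied by Helton--Klep--Vol\v{c}i\v{c} \cite{HKV}: the determinant of a linear pencil over a free algebra need not be that of a polynomial.

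Section \ref{sec:prelim} contains the algebra behind the positive results. Sections \ref{sec:local}--\ref{sec:proj} construct the Selmer groups of the second theorem and compute their leading relations. Kida's formula is treated in Section \ref{sec:kida}, and both bounds for integrality are proved in Section \ref{sec:int}.

\section{Preliminaries on Iwasawa algebras}\label{sec:prelim}
Modules are left modules, and matrices act on row vectors. We normalise the connecting map $\partial\colon K_1(\cQ(\G))\to K_0(\Lambda(\G),\cQ(\G))$ so that it sends the class $[A]$ of a matrix over $\Lambda(\G)$ to the class of its cokernel. A characteristic element of that cokernel is any $\xi$ with $\partial\xi=\partial[A]$. As $\Lambda(\G)$ is semilocal, $\xi$ is unique up to $\Lambda(\G)^\times$. Hence either all characteristic elements of a module are integral or none is.

In this section, $G$ is any finite group and $\Gamma\cong\Z_p$ has topological generator $\gamma$. Put
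\[T=\gamma-1,\qquad T_n=\gamma^{p^n}-1,\qquad R=\Z_p[G][[T]],\qquad R_n=\Z_p[G][[T_n]].\]
Let $\cQ$ and $\cQ_n$ be the total rings of quotients of $R$ and $R_n$. Restriction of scalars gives a norm $\cN_n\colon K_1(\cQ)\to K_1(\cQ_n)$, which sends characteristic elements of a module to characteristic elements of the same module.

Let $\nu$ be the valuation with $\nu(p)=1$. We extend it to power series with bounded coefficients as the minimum over the coefficients, and then to their quotients. A congruence $f\equiv g$ without a modulus means $\nu(f-g)>0$. We use Weierstrass division and preparation over complete local rings that need not be commutative \cite{Ven}.

\subsection{Skew fields}
\begin{lemma}\label{lem:subfield}
Let $M/L$ be a finite extension of $p$-adic fields, and let $t$ divide both $[M:L]$ and $p-1$. Then $M/L$ has a subextension of degree $t$.
\end{lemma}
\begin{proof}
Taking composita, we may assume that $t$ is a power of a prime $\ell$. Let $M_0$ be the maximal unramified subextension, and let $M_1\subset M_0$ be its maximal subextension of $\ell$-power degree. If $t\mid[M_1:L]$, we are done. Otherwise $t'=t/[M_1:L]$ divides the ramification index of $M/L$. Principal units of $M$ are $t'$-th powers, so a uniformiser $\varpi$ of $L$ is a $t'$-th power in $M$ times a Teichm\"uller unit of $M_0$. Let $k_1\subset k_0$ be the residue fields of $M_1\subset M_0$. As $p\equiv1\pmod\ell$, we have $[k_0^\times:k_1^\times]\equiv[M_0:M_1]\not\equiv0\pmod\ell$. Hence $\zeta\varpi$ is a $t'$-th power in $M$ for some Teichm\"uller unit $\zeta$ of $M_1$. Adjoining a $t'$-th root of it to $M_1$ gives the required field.
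\end{proof}

Let $D$ be a skew field whose centre is a $p$-adic field $L$ and whose index $s$ divides $p-1$. Since $p$ is odd, all skew fields occurring in $\Q_p[G]$ are of this kind \cite[Theorem 1.10]{Oli}. Choose a maximal subfield $W$ of $D$ unramified over $L$, and a uniformiser $\pi$ of $D$ that induces a generator $\sigma$ of $\Gal(W/L)$ by conjugation \cite[\S14]{Rei}. Put $B=\cO_D[[T]]$, and let $\cD$ be its skew field of fractions.

\begin{lemma}\label{lem:factor}
Let $A$ be a matrix over $B[1/p]$ that is invertible over $\cD$. Then
\[[A]=[\pi^\mu u\,g_1\cdots g_k]\quad\text{in }K_1(\cD),\]
where $\mu\in\Z$, $u\in\cO_W[[T]]^\times$, and each $g_j$ is a distinguished polynomial with coefficients in a commutative subfield of $D$. If $N_{W/L}(u)\equiv1$, then we may take $u\equiv1$.
\end{lemma}
\begin{proof}
By Weierstrass division, $B[1/p]$ is left Euclidean, with unit group $\pi^\Z B^\times$. Row reduction therefore shows that $K_1(B[1/p])$ is generated by these units. The cokernel of $A$ over $B[1/p]$ has finite length. By the localisation sequence, we obtain a factorisation with $u\in B^\times$ once every simple $B[1/p]$-module is shown to be of the form $B[1/p]/B[1/p]g'$, with $g'$ distinguished over a subfield of $D$.

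A simple module is killed by an irreducible distinguished polynomial $g\in\cO_L[T]$. Let $M=L[T]/(g)$ and $t=\gcd(s,\deg g)$. The simple algebra $B[1/p]/(g)=D\otimes_LM$ has index $s/t$, so its simple module has dimension $(\deg g)/t$ over $D$. By Lemma \ref{lem:subfield}, $M$ contains a field $L'$ of degree $t$ over $L$. It embeds in $D$ because $t\mid s$. Let $g'\in L'[T]$ be the minimal polynomial of the image of $T$ in $M$. It divides $g$ and has degree $(\deg g)/t$. Thus $B[1/p]/B[1/p]g'$ is killed by $g$ and has the dimension of the simple module, so it is that module.

Next, $B^\times=\cO_W[[T]]^\times U$ for the pro-$p$ group $U=1+\pi B$. Let $\zeta$ generate the Teichm\"uller units of $W$, and let $u_1\in U$. In the profinite group $U\rtimes\langle\zeta\rangle$, write $\zeta u_1=\zeta'u'$ with commuting factors, where $\zeta'$ has order prime to $p$ and $u'\in U$. By Schur--Zassenhaus we can conjugate by an element of $U$ to arrange $\zeta'=\zeta$. Then $u'$ lies in the centraliser $\cO_W[[T]]$ of $\zeta$, and $[u_1]=[u']$.

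Finally, suppose that $N_{W/L}(u)\equiv1$. Hilbert's Theorem 90 for the Laurent series fields over the residue fields gives $w\in\cO_W[[T]]^\times$ with $u\equiv w/\sigma(w)$. We divide $u$ by this element, which is the commutator $w\pi w^{-1}\pi^{-1}$.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $z_1,\dots,z_r\in\{0,1,T,T^2,\dots\}$ have product $z$, let $c\ge0$ be an integer, and let $0\ne h\in B$. Assume one of the following.
\begin{itemize}
\item[(a)] $z=0$ and $h\in p^{cr}B$.
\item[(b)] $z=T^\lambda$ and $h=u\cdot(T^\lambda+\sum_{k=1}^\lambda h_kT^{\lambda-k})$, where $u\in1+p^cB$ and the $h_k\in\cO_D$ satisfy
\[\nu(h_k)\ge\max(c,2c\delta k),\qquad\delta=\min(1,r/\lambda).\]
\end{itemize}
Then some matrix in $\diag(z_1,\dots,z_r)+p^cM_r(B)$ has class $[h]$ in $K_1(\cD)$.
\end{lemma}
\begin{proof}
For $b_1,\dots,b_r\in B$, consider
\[x=\begin{pmatrix}z_1+p^cb_1&p^cb_2&\cdots&p^cb_r\\-p^c&z_2&&\\&\ddots&\ddots&\\&&-p^c&z_r\end{pmatrix},\qquad
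y=z+\sum_{i=1}^rp^{ci}b_i\,z_{i+1}\cdots z_r.\]
The element $y$ is the Laplace expansion of $x$ along the first row. The other rows are central and linearly independent. Hence column operations over the centre of $\cD$ make $x$ triangular, and they preserve this expansion. So $[x]=[y]$ whenever $y\ne0$.

In case (a), take $b_r=p^{-cr}h$ and all other $b_i$ zero. In case (b), we may assume $u=1$, since we can multiply the first row by $u$ afterwards. Write $z_i=T^{\lambda_i}$, and reorder so that $\lambda_1\ge\dots\ge\lambda_r$. Put $s_i=\lambda_1+\dots+\lambda_i$. Suppose that $s_{i-1}<k\le s_i$. Then $z_{i+1}\cdots z_r$ divides $T^{\lambda-k}$. Moreover $s_{i-1}\ge(i-1)\max(1,\lambda/r)$, so $\delta k>i-1$. Therefore $\nu(h_k)\ge\max(c,2c(i-1))\ge ci$. We can thus absorb $h_kT^{\lambda-k}$ in the $i$-th summand of $y$, and obtain $y=h$.
\end{proof}

\subsection{Norms in the tower}
Let $L'$ be a $p$-adic field of absolute ramification index at most $e$. We also write $\cN_n$ for the norm from $\cO_{L'}[[T]]$ to $\cO_{L'}[[T_n]]$. If $L'\subset D$, it is compatible with the norm on $K_1(\cD)$, since both are computed in the basis $1,\gamma,\dots,\gamma^{p^n-1}$. As $p$ is odd, it sends a distinguished polynomial with roots $\theta$ to the monic polynomial in $T_n$ with roots $(1+\theta)^{p^n}-1$.

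\begin{lemma}\label{lem:norm}
Let $n=a+j$ with integers $a,j\ge0$.
\begin{itemize}
\item[(i)] If $p^a\ge e$ and $f\in\cO_{L'}[[T]]$ satisfies $f\equiv T^d$, then $\cN_nf\equiv T_n^d$ and $f^{p^n}\equiv T^{dp^n}$ modulo $p^j$.
\item[(ii)] If $0<\delta\le1$ and $\theta\in\overline\Q_p$ satisfies $p^a\nu(\theta)\ge\delta$, then $\nu((1+\theta)^{p^n}-1)\ge j\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\psi(x)=\min(px,x+1)$. Its iterates satisfy $\psi^a(x)\ge\min(p^ax,1)$ for $x>0$. For $0<\delta\le1$ and $x\ge\delta$ we have $\psi(x)\ge x+\delta$. So $p^ax\ge\delta$ implies $\psi^n(x)\ge j\delta$.

If $\nu(y)>0$, then $\nu((1+y)^p-1)\ge\psi(\nu(y))$. This gives (ii). The same estimate holds for $\cN_1(1+y)-1$. Indeed, after adjoining $\mu_p$ to $L'$, the norm is that of a cyclic extension of degree $p$. Hence $\cN_1(1+y)=1+\cN_1(y)+\Tr(y')$ with $\nu(y')\ge\nu(y)$. The elements $1,\gamma,\dots,\gamma^{p-1}$ form a basis of the valuation ring and have traces $p,0,\dots,0$, so $\nu(\Tr y')\ge\nu(y')+1$. Now (i) follows by taking $y=f/T^d-1$ and $\delta=1$.
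\end{proof}

For a representation $\rho$ of $G$ over $\overline\Q_p$ and a class $\eta=[A]\in K_1(\cQ)$, put $\det\rho(\eta)=\det\rho(A)$. For irreducible $\rho$, this is the reduced norm of the corresponding component of $\eta$.

\begin{prop}\label{prop:glue}
Let $\varepsilon_0,\dots,\varepsilon_t\in\Z_p[G]$ be orthogonal idempotents with sum $1$. Let $x_0(T)=\sum z_i\varepsilon_i$ with $z_i\in\{0,1,T,T^2,\dots\}$. Suppose that $\eta\in K_1(\cQ)$ is the class of a matrix over $R[1/p]$, and that
\[\det\rho(\eta)\equiv\det\rho(x_0)\qquad\text{for all irreducible }\rho.\]
If $p^n\ge|G|^3$, then $\cN_n\eta$ is the class of an element of $R_n$, and $\eta^{p^n}$ is the class of an element of $R$.
\end{prop}
\begin{proof}
Let $p^c$ be the $p$-part of $|G|$, and put $a=n-2c$, so that $p^a\ge|G|$. Choose a maximal order $\mathcal M=\prod M_r(\cO_D)$ containing $\Z_p[G]$. Then $p^c\mathcal M\subset\Z_p[G]$ by \cite[Theorem 41.1]{Rei}. In each factor we choose a basis in which all $\varepsilon_i$ are diagonal. For the first assertion it suffices to represent $\cN_n\eta$, in each factor separately, by a matrix congruent to $x_0(T_n)$ modulo $p^c$. Together these matrices form an element of $x_0(T_n)+p^c\mathcal M[[T_n]]\subset R_n$.

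Fix a factor and put $e=1/\nu(\pi)$. Then
\begin{equation}\label{eq:re}
re\le\dim_{\Q_p}M_r(D)\le|G|\le p^a.
\end{equation}
Let $z$ be the product of the diagonal entries of $x_0$ in this factor. By Lemma \ref{lem:factor}, the component of $\eta$ is $[\pi^\mu ug_1\cdots g_k]$. Its reduced norm is congruent to $z^s$ by hypothesis. The component of $\cN_n\eta$ is the class of
\[h=\pi^{\mu p^n}\,\cN_n(u)\,\cN_n(g_1)\cdots\cN_n(g_k).\]

If $z=0$, then $\mu\ge1$. By \eqref{eq:re} we get $\nu(h)\ge p^n/e\ge p^{2c}r\ge cr$. So Lemma \ref{lem:matrix}(a) applies, with the variable $T_n$.

Let $z=T^\lambda$. The reduced norm of $g_j$ is distinguished of degree $s\deg g_j$. Hence $\mu=0$, $\sum\deg g_j=\lambda$ and $N_{W/L}(u)\equiv1$. We take $u\equiv1$. Lemma \ref{lem:norm}(i) gives $\cN_n(u)\equiv1$ and $\cN_n(g_j)\equiv T_n^{\deg g_j}$ modulo $p^c$. Every root $\theta$ of a $g_j$ has $\nu(\theta)\ge1/(e\lambda)$, so $p^a\nu(\theta)\ge\delta=\min(1,r/\lambda)$. By Lemma \ref{lem:norm}(ii), the roots of $\cN_n(g_j)$ have valuation at least $2c\delta$. Thus its $i$-th coefficient below the leading one has valuation at least $2c\delta i$. Both estimates pass to products of monic polynomials over $\cO_D$. So Lemma \ref{lem:matrix}(b) applies.

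For $\eta^{p^n}$ we use $x_0(T^{p^n})$ and $h=\pi^{\mu p^n}u^{p^n}g_1^{p^n}\cdots g_k^{p^n}$. The case $z=0$ and the congruences modulo $p^c$ are as before. The degree is now $p^n\lambda$, and by \eqref{eq:re} the roots have valuation at least $1/(e\lambda)\ge2cr/(p^n\lambda)$. So Lemma \ref{lem:matrix} applies again.
\end{proof}

\section{Local considerations}\label{sec:local}
Let $E/\Q_p$ have good reduction with $a_p=0$. For a finite extension $\cK/\Q_p$ with cyclotomic layers $\cK_n$, the group $\widehat E^\pm(\cK_n)$ consists of the points of $\widehat E(\cK_n)$ whose trace to $\cK_{j+1}$ lies in $\widehat E(\cK_j)$ for all $0\le j<n$ with $(-1)^j=\pm1$. Let $\widehat E^\pm(\cK_\infty)$ be the union of these groups. The next lemma concerns $\cK=\Q_p$. It goes back to B.D.~Kim \cite{Kim07}, and we include a proof.

\begin{lemma}\label{lem:iso}
For $k\ge0$ and $m\ge1$, the preimage of $\widehat E^\pm(\Q_{p,\infty})\otimes\Q_p/\Z_p$ in $H^1(\Q_{p,k},E[p^m])$ is isotropic for the Tate pairing.
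\end{lemma}
\begin{proof}
Put $\Omega=\Z_p[[\Gal(\Q_{p,\infty}/\Q_p)]]$ and $\mathbb H=\varprojlim_jH^1(\Q_{p,j},T_pE)$. Since $E(\Q_{p,\infty})[p]=0$, the module $\mathbb H$ is free of rank two over $\Omega$, and $H^1(\Q_{p,k},E[p^m])$ is its base change to $(\Z/p^m)[\Gal(\Q_{p,k}/\Q_p)]$. Let $\mathbb H^\pm\subset\mathbb H$ be the annihilator of $\widehat E^\pm(\Q_{p,\infty})\otimes\Q_p/\Z_p$. The dual of the latter group is free of rank one \cite[Proposition 1.2]{KO}, so $\mathbb H^\pm$ is a direct summand of rank one. Let $\mathcal L$ be its image in $H^1(\Q_{p,k},E[p^m])$. The group in the lemma is $\mathcal L^\perp$, and $|\mathcal L^\perp|=|\mathcal L|$. It therefore suffices to show that $\mathcal L$ is isotropic.

For $x,y\in\mathbb H^\pm$, the sums $\sum_\sigma\langle x_j,\sigma y_j\rangle\sigma$ over $\Gal(\Q_{p,j}/\Q_p)$ define an element of $\Omega$. Let $(-1)^j=\pm1$. The components of $x_j$ and $y_j$ at characters of order $p^j$ are orthogonal to $\widehat E(\Q_{p,j})\otimes\overline\Q_p$. This subspace is maximal isotropic, so they lie in it. Our element of $\Omega$ thus vanishes at infinitely many characters, and so it is zero.
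\end{proof}

Now let $E$ be defined over a number field $F$, and put $Z=\Z/p^m$. Let $v\nmid p$ be a place of good reduction, of norm $Nv$. Choose a Frobenius lift $\sigma_v$ and a lift $\tau_v$ of a generator of tame inertia. Suppose that $E[p^m]$ has a basis $P_v,P_v'$ with
\begin{equation}\label{eq:unip}
\sigma_vP_v=P_v,\qquad\sigma_vP_v'=P_v+P_v'.
\end{equation}
Then $Nv\equiv1\pmod{p^m}$. The maximal pro-$p$ quotient of $G_{F_v}$ is generated by $\sigma_v$ and $\tau_v$, subject to $\sigma_v\tau_v=\tau_v^{Nv}\sigma_v$.

\begin{lemma}\label{lem:coord}
The formulae $c(\tau_v)=s_v(c)P_v$ and $c(\sigma_v)\equiv f_v(c)P_v'\pmod{ZP_v}$ define an isomorphism $(s_v,f_v)\colon H^1(F_v,E[p^m])\to Z^2$. The Tate pairing of $c$ and $c'$ is a fixed unit times $s_v(c)f_v(c')+f_v(c)s_v(c')$.
\end{lemma}
\begin{proof}
The relation above says precisely that $c(\tau_v)$ is fixed by $\sigma_v$. Coboundaries vanish on $\tau_v$, and their values on $\sigma_v$ fill out $ZP_v$. This proves the first claim. The Tate pairing is perfect and symmetric. The line $s_v=0$ is unramified and hence isotropic. The line $f_v=0$ is the image of $H^1(F_v,ZP_v)$, and is isotropic because the Weil pairing vanishes on $ZP_v$.
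\end{proof}

\section{Global considerations}\label{sec:global}
\subsection{Signed Selmer groups}\label{sec:def}
Keep the notation of the introduction. Let $\Sigma\supset\Sigma'$ be a finite set of places of $F$ containing the infinite, the $p$-adic and the bad places, and those ramified in $K$. Write $G_\Sigma(K_\infty)$ for the Galois group of the maximal extension of $K_\infty$ unramified outside $\Sigma$. Put
\[\Sel^{\vec s}_{\Sigma'}(E/K_\infty)=\ker\Big(H^1(G_\Sigma(K_\infty),E[p^\infty])\to\bigoplus_{w\mid v,\ v\in\Sigma\setminus\Sigma'}J_w(E/K_\infty)\Big).\]
Here $J_w(E/K_\infty)$ is the quotient of $H^1(K_{\infty,w},E[p^\infty])$ by the following subgroup: zero if $w\nmid p$, the Kummer image if $w\mid p$ is ordinary, and $\widehat E^{s_v}(\cK_\infty)\otimes\Q_p/\Z_p$ if $w\mid p$ is supersingular. In the last case $\cK$ is a finite extension of $\Q_p$ with $\cK_\infty=K_{\infty,w}$, chosen compatibly with the action of $\G$. The module $X=X^{\vec s}_{\Sigma'}(E/K_\infty)$ is the Pontryagin dual of this Selmer group.

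\begin{rem}\label{rem:base}
Theorems \ref{thm:kida} and \ref{thm:int} hold for every choice of $\cK$, but the choice can affect whether (R) holds. Let $\cK'/\Q_p$ be unramified of degree $p$, and let $\cK''\ne\cK',\Q_{p,1}$ be a third field of degree $p$ in $\cK'\Q_{p,1}$. Both are at most weakly ramified, and their layers agree from the first on. The plus condition for $\cK'$ is cofree of corank $p$ \cite[Theorem 1.8]{KO}. It is therefore generated by the points belonging to characters of order $p^2,p^4,\dots$, which already contribute that corank. The plus condition for $\cK''$ arises by adding $\widehat E(\cK'')\otimes\Q_p/\Z_p$. This group lies in the minus condition for $\cK'$, which meets the plus condition in $\widehat E(\cK')\otimes\Q_p/\Z_p$ \cite[\S3.2]{KO}. So the two plus conditions differ by $\Z_p$-corank $p-1$, and they cannot both be cohomologically trivial. This is why we assume (R) rather than a bound on ramification. Our proofs do not use the local results of \cite{FM}.
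\end{rem}

For the rest of this section and in Section \ref{sec:proj}, we assume the following.
\begin{itemize}
\item[(H)] $E/\Q$ has good supersingular reduction at $p\ge7$, the map $G_\Q\to\GL(E[p])$ is onto, the $p$-Selmer group of $E/\Q$ is zero, and $p$ divides no Tamagawa number of $E$.
\end{itemize}
This holds for $X_0(11)$ at each supersingular prime $p\ge7$, for instance $p=19$. Indeed, its Tamagawa number is $5$, surjectivity is \cite[5.5.1]{Ser72}, and the Selmer group vanishes by \cite[Theorem 0.1]{Kur02} because $L(E,1)/\Omega_E=1/5$. There are infinitely many such primes \cite{Elk}.

Fix a sign and an integer $m\ge1$, and put $Z=\Z/p^m$. Let $F$ be the subfield of $\Q_\infty$ of degree $p^{m-1}$. Thus $F_\infty=\Q_\infty$ and $F(\mu_p)=\Q(\mu_{p^m})$. Let $\gamma$ generate $\Gamma=\Gal(F_\infty/F)$, put $T=\gamma-1$, and take $\cK=\Q_p$.

Under (H) we have $\Sel^\pm(E/\Q_\infty)=0$. Indeed, its dual is torsion \cite{Kob}, has no nonzero finite submodule, and has a characteristic power series whose constant term is a unit \cite[Theorems 1.1 and 1.2]{Kim13}. Cotorsion implies that $H^2(G_\Sigma(\Q_\infty),E[p^\infty])=0$ and that the global-to-local map is onto \cite[Proposition 4.2]{Lim}; here we take $\Sigma$ stable under $\Gal(F/\Q)$. Consequently, for every finite set $S$ of places of $F$ prime to $p$,
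\begin{equation}\label{eq:base}
\Sel_S^\pm(E/F_\infty)\xrightarrow{\ \sim\ }\bigoplus_{w\mid v,\ v\in S}H^1(F_{\infty,w},E[p^\infty]).
\end{equation}

\subsection{Three linked places}
Call a good place $v\nmid p$ of $F$ \emph{special} if it is inert in $F_\infty$ and satisfies \eqref{eq:unip} in some basis. Its summand in \eqref{eq:base} is then $\Hom(\Z_p(1),E[p^\infty])$. The dual of this summand is $\Z_p$-free of rank two, and modulo $p^m$ it is isomorphic to $Z[T]/(T^2)$.

As $E(F_\infty)[p]=0$, we may identify $H^1(F,E[p^m])$ with $H^1(F_\infty,E[p^\infty])[p^m]^\Gamma$. By \eqref{eq:base}, each special $v$ gives a unique class
\[c_v\in\Sel^\pm_{\{v\}}(E/F_\infty)[p^m]^\Gamma\subset H^1(F,E[p^m])\qquad\text{with }s_v(c_v)=1.\]

\begin{lemma}\label{lem:link}
For every special place $v_1$ there are special places $v_2,v_3$ such that the three places are distinct, $f_{v_i}(c_{v_i})=0$ for all $i$, and $f_{v_i}(c_{v_j})\in Z^\times$ for all $i\ne j$.
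\end{lemma}
\begin{proof}
For $u\nmid p$, the kernel of $H^1(F_u,E[p^\infty])\to H^1(F_{\infty,w},E[p^\infty])$ has order the $p$-part of the Tamagawa number at $u$; see \cite[Lemma 3.3]{Gre} and the remarks following it. This $p$-part is trivial by (H), since $p\ge5$ and $F_u$ is unramified of odd degree over the completion of $\Q$. So $c_v$ lies in the Kummer image at every $u\nmid pv$. With Lemma \ref{lem:iso}, it follows that $c_v$ and $c_{v'}$ pair trivially at all places other than $v$ and $v'$. Global reciprocity and Lemma \ref{lem:coord} now give $f_v(c_v)=0$. They also show that $f_v(c_{v'})$ and $f_{v'}(c_v)$ differ by a unit. It thus suffices to choose $v_2$ and $v_3$ in turn so that $f_{v_i}(c_{v_j})\in Z^\times$ for $j<i$.

Let $M=F(E[p^m])=\Q(E[p^m])$. As $p\ge5$, we have $\Gal(M/\Q)=\GL_2(Z)$, and $\SL_2(Z)$ is perfect. Hence $M\cap F_\infty=F$. So some $\sigma\in G_F$ generates $\Gamma$ and acts on $E[p^m]$ as in \eqref{eq:unip}. The reductions $\bar c_{v_j}\in H^1(F,E[p])$ with $j<i$ remain linearly independent over $M$, as one sees on the inertia groups at the $v_j$. Since $E[p]$ is absolutely irreducible, they define a surjection $G_M\to E[p]^{i-1}$. It stays onto on $G_{MF_\infty}$, because $G_F$ acts trivially on $\Gal(MF_\infty/M)$. Modifying $\sigma$ by an element of $G_{MF_\infty}$, we achieve $\bar c_{v_j}(\sigma)\notin(\sigma-1)E[p]$ for all $j<i$. Chebotarev's theorem provides $v_i$.
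\end{proof}

\subsection{Construction of the extension}
Call a good place $v\nmid p$ of $F$ \emph{harmless} if its Frobenius acts as $-1$ on $E[p]$. Such a place contributes nothing to \eqref{eq:base}. We fix a decomposition group at every place.

\begin{lemma}\label{lem:scholz}
Let $G$ be a finite group of exponent dividing $p^m$. Let $S$ be a finite set of finite places of $F$ containing the $p$-adic and the bad places, and let homomorphisms $\rho_v\colon G_{F_v}\to G$ be given for $v\in S$. Then there is a homomorphism $\rho\colon G_F\to G$ that restricts to the $\rho_v$ and that ramifies outside $S$ only at harmless places.
\end{lemma}
\begin{proof}
We climb a central series of $G$. Let $G'\to G''$ be a surjection of quotients of $G$ with central kernel $C$ of order $p$. Assume that we have $\rho''\colon G_F\to G''$, unramified outside a finite set $S''\supset S$ with $S''\setminus S$ harmless. Assume also that for each $v\in S''$ we have a lift $\rho_v\colon G_{F_v}\to G$ of its restriction, equal to the given map if $v\in S$. We construct the same data for $G'$.

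The obstruction in $H^2(F,C)$ to lifting $\rho''$ is locally trivial. It therefore vanishes, by Poitou--Tate duality and the Hasse principle for $p$-th powers. Let $\tilde\rho\colon G_F\to G'$ be a lift, unramified outside a finite set $S'\supset S''$. For $v\in S''$ we prescribe the local lift to $G'$ induced by $\rho_v$, and for $v\in S'\setminus S''$ we prescribe an unramified lift. These differ from $\tilde\rho$ by characters $\chi_v\in H^1(F_v,C)$.

Let $M$ be the compositum of $F(\mu_p)$ and the field cut out by $\tilde\rho$. Let $a\in F^\times$ represent a nontrivial element of the finite group $H^1(G_{S'}(F),\mu_p)$. Then $a^{1/p}\notin M$, because $M/F$ is nilpotent and $F(\mu_p,a^{1/p})/F$ is not. The $p$-extension $M(a^{1/p})/F(\mu_p)$ is linearly disjoint from $F(E[p])/F(\mu_p)$, whose group $\SL_2(\F_p)$ is perfect. Hence there is a harmless place outside $S'$ that splits completely in $M$ and at which $a$ is not a $p$-th power. Let $V$ consist of one such place for each $a$. By Poitou--Tate duality, the map
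\[H^1(G_{S'\cup V}(F),C)\to\bigoplus_{v\in S'}H^1(F_v,C)\]
is onto. We twist $\tilde\rho$ by a preimage of $(\chi_v)$. The result $\rho'$ has the prescribed restrictions and is unramified outside $S''\cup V$.

At $v\in V$, the map $\rho'$ takes values in $C$. Since $\mu_{p^m}\subset F_v$, the group $F_v^\times/p^m$ is free over $Z$. So the restriction of $\rho'$ lifts to a homomorphism into a cyclic subgroup of $G$. This completes the induction.
\end{proof}

Let $\cA$ be the quotient of the free associative algebra $Z\langle x_1,x_2,x_3\rangle$ by the words of length at least five, and let $I=(x_1,x_2,x_3)$. From now on, $G\subset\cA^\times$ is the group generated by the elements $g_i=1+x_i$. It has exponent $p^m$ and nilpotency class at most four. Its lower central quotients need at most $3,3,8,18$ generators, so
\begin{equation}\label{eq:order}
|G|\le p^{32m}.
\end{equation}
Choose $v_1,v_2,v_3$ as in Lemma \ref{lem:link}. Apply Lemma \ref{lem:scholz} with $\rho_{v_i}(\tau_{v_i})=g_i$ and $\rho_{v_i}(\sigma_{v_i})=1$, and with $\rho_v$ trivial at the $p$-adic and the bad places. The resulting $\rho$ is onto and cuts out a $G$-extension $K/F$. The $p$-adic place splits completely in $K$, so $K\cap F_\infty=F$ and $\G=G\times\Gamma$. Let $\Sigma'$ be the set of places ramified in $K/F$. It consists of $v_1,v_2,v_3$ and harmless places.

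\section{Projectivity results}\label{sec:proj}
Let $X=X^\pm_{\Sigma'}(E/K_\infty)$ for the field $K$ just constructed.

\begin{prop}\label{prop:free}
The module $X$ is free of rank six over $\Z_p[G]$, and $X_G=X^\pm_{\Sigma'}(E/F_\infty)$. In particular, $X$ satisfies \textup{(R)} and has $\mu$-invariant zero.
\end{prop}
\begin{proof}
Put $\mathcal H=H^1(G_\Sigma(K_\infty),E[p^\infty])$. Since $E(K_\infty)[p]=0$, the Hochschild--Serre spectral sequence gives
\[\mathcal H^G=H^1(G_\Sigma(F_\infty),E[p^\infty]),\qquad H^1(G,\mathcal H)\hookrightarrow H^2(G_\Sigma(F_\infty),E[p^\infty])=0.\]
All places above $\Sigma\setminus\Sigma'$ split completely in the $p$-extension $K_\infty/F_\infty$. So the $G$-invariants of the local terms over $K_\infty$ are the local terms over $F_\infty$, and $\mathcal H^G$ maps onto them. It follows that $X_G=X^\pm_{\Sigma'}(E/F_\infty)$ and that $H^1(G,\Sel^\pm_{\Sigma'}(E/K_\infty))=0$. Dually, $H_1(G,X)=0$.

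By \eqref{eq:base} we have $X_G\cong\Z_p^6$. Nakayama's lemma gives a surjection $\Z_p[G]^6\to X$. Its kernel has trivial coinvariants and is therefore zero. If $C$ is the matrix of $T$ in a basis, then $T-C$ gives a free resolution of $X$ of length one.
\end{proof}

The map $\Z_p[G]\to\cA$ is onto, so $\overline X=\cA\otimes_{\Z_p[G]}X$ is a quotient of $X/p^m$.

\begin{prop}\label{prop:rel}
There are $a_1,a_2,a_3\in\overline X$ such that the elements $a_i,Ta_i$ form an $\cA$-basis and
\[T^2a_i=\sum_j(\alpha_{ij}a_j+\beta_{ij}Ta_j),\qquad\alpha_{ij}\equiv l_{ij}x_i\pmod{I^2},\qquad\beta_{ij}\in I.\]
Here $l_{ii}=0$, and $l_{ij}\in Z^\times$ for $i\ne j$.
\end{prop}
\begin{proof}
The module $\overline X$ is finite and free over $Z$. The inclusion of $\Hom(\overline X,Z)$ in $H^1(K_\infty,E[p^m])$ is thus a $\G$-invariant element of $H^1(K_\infty,\overline X\otimes E[p^m])$. By inflation--restriction it descends uniquely to a class in $H^1(F,\overline X\otimes E[p^m])$, for the diagonal action. Let $\kappa$ be a cocycle representing it. The classes $c_j=c_{v_j}$ form a basis of $\Hom(\overline X/(I,T)\overline X,Z)$, and $(c_j\otimes1)\circ\kappa$ represents $c_j$.

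Fix $i$ and drop the index $v_i$. Write
\[\kappa(\tau)=a_i\otimes P+a_i'\otimes P',\qquad\kappa(\sigma)=b_i'\otimes P+b_i\otimes P'.\]
Then $c_j(a_i)=s_{v_i}(c_j)$ is $1$ for $i=j$ and $0$ otherwise, and $c_j(b_i)=f_{v_i}(c_j)$. So the $a_i$ give a basis of $\overline X/(I,T)\overline X$, and
\begin{equation}\label{eq:b}
b_i\equiv\sum_jf_{v_i}(c_j)\,a_j\pmod{(I,T)\overline X}.
\end{equation}
Since $\overline X/I\overline X\cong(Z[T]/(T^2))^3$, the elements $a_i,Ta_i$ form an $\cA$-basis of $\overline X$, and $T^2\overline X\subset I\overline X$.

On $\overline X$, the element $\tau$ acts as $g_i$, and $\sigma$ acts as a generator $\gamma_i$ of $\Gamma$. Put $N=Nv_i$. As $N\equiv1\pmod{p^m}$ and $p\ge7$, we have $g_i^N=g_i$ and
\[1+g_i+\dots+g_i^{N-1}=\sum_{j=0}^4\binom N{j+1}x_i^j=1\quad\text{in }\cA.\]
Evaluating $\kappa$ on $\sigma\tau=\tau^N\sigma$ therefore gives $(\sigma-1)\kappa(\tau)=x_i\kappa(\sigma)$. By \eqref{eq:unip}, this means
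\[(\gamma_i-1)a_i+\gamma_ia_i'=x_ib_i',\qquad(\gamma_i-1)a_i'=x_ib_i.\]
Eliminating $a_i'$, we get $(\gamma_i-1)^2a_i=x_i((\gamma_i-1)b_i'-\gamma_ib_i)$. Now $\gamma_i-1$ is $T$ times a unit of $\Z_p[[T]]$. So by \eqref{eq:b} there is $u_i\in Z^\times$ with
\[T^2a_i\equiv u_ix_i\sum_jf_{v_i}(c_j)\,a_j\pmod{I^2\overline X+IT\overline X}.\]
Finally, $I^2\overline X+IT\overline X=\sum_j(I^2a_j+I\,Ta_j)$. The claim follows from Lemma \ref{lem:link}.
\end{proof}

\section{Kida's formula}\label{sec:kida}
We return to the general setting of the introduction. Write $\G=G\rtimes\Gamma$, let $\gamma$ generate $\Gamma$, and let $p^{n_0}\le[K:F]$ be the order of its image in $\Gal(K/F)$. Since $\G$ embeds in $\Gal(K/F)\times\Gal(F_\infty/F)$, the element $\gamma^{p^{n_0}}$ is central. Thus $\G_{n_0}=G\times\Gamma^{p^{n_0}}$. Moreover
\begin{equation}\label{eq:reduce}
p^n\ge[K:F]^4\quad\Longrightarrow\quad p^{n-n_0}\ge|G|^3.
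\end{equation}
For $n\ge n_0$ we have $\Lambda(\G_n)=\Z_p[G][[T_n]]$ with $T_n=\gamma^{p^n}-1$.

\begin{thm}\label{thm:kida}
Let $G$ be a $p$-group, let $X$ be torsion, and let $p^n\ge[K:F]^4$. The following are equivalent.
\begin{itemize}
\item[(i)] The formulae \eqref{eq:kida} hold for the invariants over $\Z_p[[T_n]]$.
\item[(ii)] There are $\mu\ge0$ and a distinguished $f\in\Z_p[G][T_n]$ such that, for $Y=\Lambda(\G_n)/\Lambda(\G_n)p^\mu f$ and every $H\le G$, the $\Z_p[[T_n]]$-modules $X_H$ and $Y_H$ have the same characteristic ideal.
\end{itemize}
In this case $f$ can be chosen so that $X[1/p]$ and $Y[1/p]$ have the same composition factors over $\Lambda(\G_n)[1/p]$.
\end{thm}
\begin{proof}
By \eqref{eq:reduce}, we may pass to $\G_{n_0}$ and assume that $\Lambda(\G)=R$ and $p^n\ge|G|^3$. For $Y$ as in (ii), the module $Y_H$ is the cokernel of $p^\mu f$ on $\Z_p[H\backslash G][[T_n]]$. The determinant of this map is $p^{\mu[G:H]}$ times a distinguished polynomial of degree $[G:H]\deg f$. Hence (ii) implies (i).

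Assume (i), and put $\lambda=\lambda(X_G)$. The character of $G$ on $X[1/p]$ takes values in $\Q_p\cap\Q(\mu_{p^\infty})=\Q$. By Artin induction it is determined by the numbers $\lambda(X_H)$. So $X[1/p]$ is free of rank $\lambda$ over $\Q_p[G]$. Let $C\in M_\lambda(\Q_p[G])$ be the matrix of $T$. Then $T-C$ has cokernel $X[1/p]$ over $R[1/p]$. The eigenvalues of $T$ have positive valuation, so $\det\rho(T-C)\equiv T^{\lambda\dim\rho}$ for all $\rho$.

Proposition \ref{prop:glue} with $x_0=T^\lambda$ gives $x\in R_n$ with $[x]=\cN_n[T-C]$. The image of $x$ in $\Z_p[[T_n]]$ is distinguished. By Weierstrass preparation, $x$ is therefore a unit times a distinguished polynomial $f$. Applying the connecting map over $R_n[1/p]$ shows that $X[1/p]$ and $(R_n/R_nf)[1/p]$ have the same composition factors. So the characteristic ideals in (ii) agree up to powers of $p$. These powers agree as well if we take $\mu=\mu(X_G)$.
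\end{proof}

\section{Integrality of characteristic elements}\label{sec:int}
\subsection{High layers}
\begin{thm}\label{thm:int}
Assume \textup{(R)}. If $p^n\ge[K:F]^4$, then the characteristic elements of $X$ over $\Lambda(\G_n)$ are integral. If $K\cap F_\infty=F$ and $p^n\ge[K:F]^3$, then the same holds, and the $p^n$-th powers of the characteristic elements over $\Lambda(\G)$ are integral.
\end{thm}
\begin{proof}
If $K\cap F_\infty=F$, then $\G=G\times\Gamma$. In view of \eqref{eq:reduce}, we may thus assume throughout that $\Lambda(\G)=R$ and $p^n\ge|G|^3$. By (R), the module $X$ is the cokernel of a matrix $A\in M_d(R)\cap\GL_d(\cQ)$.

Let $J$ be the radical of $\Z_p[G]$, and write $\Z_p[G]/J=\prod_{i=1}^tM_{n_i}(k_i)$ with finite fields $k_i$. Let $\Delta_i(A)\in k_i[[T]]$ be the determinant of the image of $A$ in $M_{dn_i}(k_i[[T]])$. The map $\GL_d(R)\to\GL_d(R/JR)$ is onto. After multiplying $A$ by an element of $\GL_d(R)$, we may therefore assume that
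\[\Delta_i(A)=z_i\in\{0,1,T,T^2,\dots\}\qquad(1\le i\le t).\]
Choose an idempotent of rank one in each $M_{n_i}(k_i)$, and lift these to orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_t$ of $\Z_p[G]$. Put $\varepsilon_0=1-\sum_{i\ge1}\varepsilon_i$ and $x_0=\varepsilon_0+\sum_{i\ge1}z_i\varepsilon_i$. Then $\Delta_i(x_0)=\Delta_i(A)$ for all $i$.

Let $\rho$ be an irreducible representation of $G$, realised over the integers of a $p$-adic field. The reduction of $\det\rho(A)$ is the product of the $\det\tau(A)$, where $\tau$ runs over the composition factors of the reduction of $\rho$ over $\overline\F_p$. Each $\det\tau(A)$ is the image of some $\Delta_i(A)$ under an embedding of $k_i$. The same applies to $x_0$, so $\det\rho(A)\equiv\det\rho(x_0)$. Proposition \ref{prop:glue} with $\eta=[A]$ completes the proof.
\end{proof}

\subsection{Low layers}
The quotient of a free associative algebra by the span of its additive commutators has a basis consisting of the cyclic words, that is, the words up to rotation.

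\begin{lemma}\label{lem:square}
Let $Q=\sum q_{ij}x_ix_j$ with $q_{ij}\in\F_p$, and regard $Q^2$ as a combination of cyclic words.
\begin{itemize}
\item[(i)] If no cyclic word with two equal adjacent letters occurs in $Q^2$, then $q_{ij}q_{jk}=0$ for all $i,j,k$.
\item[(ii)] If $Q^2=0$, then all $q_{ij}$ vanish.
\end{itemize}
\end{lemma}
\begin{proof}
The coefficient of $x_j^4$ is $q_{jj}^2$. For $i,k\ne j$, the coefficient of $x_ix_jx_jx_k$ is $2q_{ij}q_{jk}+2q_{jj}q_{ki}$. This gives (i). For $i\ne j$, the coefficient of $x_ix_jx_ix_j$ is $q_{ij}^2+q_{ji}^2$. Together with $q_{ij}q_{ji}=0$, this gives (ii).
\end{proof}

\begin{thm}\label{thm:low}
Let $E$ and $p$ satisfy \textup{(H)}, fix a sign, and let $n\ge0$. Let $F$ be the subfield of $\Q_\infty$ of degree $p^{32n}$. Then there are infinitely many Galois $p$-extensions $K/F$ with the following properties, where $\Sigma'$ is the set of places ramified in $K/F$.
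\begin{itemize}
\item[(a)] $[K:F]\le p^{1024n+32}$, and the $p$-adic place of $F$ splits completely in $K$.
\item[(b)] $X=X^\pm_{\Sigma'}(E/K_\infty)$ satisfies \textup{(R)} and has $\mu$-invariant zero.
\item[(c)] For $0\le k\le n$, no characteristic element of $X$ over $\Lambda(\G_k)$ is integral.
\end{itemize}
\end{thm}
\begin{proof}
Take $m=32n+1$, and let $K$ be the field constructed in Section \ref{sec:global}. Varying $v_1$ gives infinitely many such fields. Assertions (a) and (b) follow from \eqref{eq:order} and Proposition \ref{prop:free}. Suppose that $f\in R_k$ represents a characteristic element of $X$ over $R_k$, for some $k\le n$. Put $Y=R_k/R_kf$.

\emph{Comparison of traces.} The modules $X$ and $Y$ have the same class in $K_0(R_k,\cQ_k)$. So $\mu(Y)=0$, and $X[1/p]$ and $Y[1/p]$ have the same composition factors. In particular, the image of $f$ in $\F_p[[T_k]]$ is nonzero. By Weierstrass preparation and a comparison of ranks, we may assume that
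\[f=T_k^6-w_1T_k^5-\dots-w_6,\qquad w_j\in\Z_p[G].\]
An endomorphism $\varphi$ of a free $\Z_p[G]$-module has a Hattori--Stallings trace, which lies in the free $\Z_p$-module on the conjugacy classes of $G$. Its coefficient at the class of $g$ is the $\Z_p$-linear trace of $g^{-1}\varphi$, divided by the order of the centraliser of $g$. Hence $T_k^j$ has the same trace on $X$ and on $Y$. Let $t_j$ be the image of this trace in $\cA/[\cA,\cA]$, which is free over $Z$ on the cyclic words of length at most four. We compute $t_j$ in two ways.

\emph{The traces on $X$.} By Proposition \ref{prop:rel}, $T$ acts on $\overline X$ by the block matrix $\left(\begin{smallmatrix}0&1\\\alpha&\beta\end{smallmatrix}\right)$, where $\alpha$ and $\beta$ have entries in $I$. So $\tr T^j$ is a sum of traces of products of $a$ factors $\alpha$ and $b$ factors $\beta$, with $2a+b=j$. As $T_k$ is $p^kT$ plus higher powers of $T$, we get
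\begin{equation}\label{eq:trX}
t_j\in I^{\lceil j/2\rceil},\qquad t_{2j}\equiv2p^{2jk}\tr\alpha^j\pmod{I^{j+1}}.
\end{equation}
Since $l_{ii}=0$, we also have $t_2\in I^2$. For the same reason, no cyclic word with two equal adjacent letters occurs in $\tr\alpha^4$.

\emph{The traces on $Y$.} Here $T_k$ acts by a companion matrix, so
\begin{equation}\label{eq:trY}
t_j=\sum_{\substack{j_1+\dots+j_r=j\\1\le j_1,\dots,j_r\le6}}j_1\,w_{j_1}\cdots w_{j_r}.
\end{equation}
We regard the $w_j$ as elements of $\cA$. Note that $[\cA,\cA]\subset I^2$ and that $1,\dots,6$ are units. Reading \eqref{eq:trX} and \eqref{eq:trY} modulo $I$, we find inductively that all $w_j$ lie in $I$. Reading them modulo $I^2$, we find $w_j\in I^2$ for $j\ge2$. For $j\ge2$, let $Q_j\in\cA$ be the part of $w_j$ of degree two. The part of $t_4$ of degree two gives
\begin{equation}\label{eq:t4}
Q_4=p^{4k}\sum_{i<j}l_{ij}l_{ji}\,x_ix_j\qquad\text{in }\cA/[\cA,\cA].
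\end{equation}
The traces $t_{12}$, $t_{10}$ and $t_8$ give, again in $\cA/[\cA,\cA]$,
\begin{gather*}
6Q_6^2=0,\qquad5Q_5^2+10Q_4Q_6=0,\\
4Q_4^2+8Q_3Q_5+8(Q_2+w_1^2)Q_6=2p^{8k}\tr\alpha^4.
\end{gather*}

\emph{The contradiction.} Let $Q\in\cA$ be homogeneous of degree two, and let $b\le m$. If $p^b$ divides $Q^2$ in $\cA/[\cA,\cA]$, then $p^{\lceil b/2\rceil}$ divides $Q$ in $\cA$. To see this, divide $Q$ by the largest possible power of $p$ and apply Lemma \ref{lem:square}(ii). The first two equations above thus show that $p^{16n+1}\mid Q_6$ and then that $p^{8n+1}\mid Q_5$. The third becomes
\[2Q_4^2\equiv p^{8k}\tr\alpha^4\pmod{p^{8n+1}}.\]
Hence $Q_4=p^{4k}Q$ for some $Q$ with $2Q^2\equiv\tr\alpha^4\pmod p$. Let $q_{ij}\in\F_p$ be the coefficients of $Q$ modulo $p$. By Lemma \ref{lem:square}(i), we have $q_{hi}q_{ij}=0$ for all $h,i,j$. By \eqref{eq:t4}, we have $q_{ij}+q_{ji}\equiv l_{ij}l_{ji}\not\equiv0\pmod p$ for $i\ne j$.

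Draw an arrow $i\to j$ whenever $q_{ij}\ne0$. Every edge of the triangle on $\{1,2,3\}$ then carries an arrow, and there is no directed path of length two. This is impossible, which proves (c).
\end{proof}

\end{document}
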